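# Equilibrium Ensembles at First-Order Transitions: Rounding and the Exact Error of Constrained Annealing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morita's equilibrium ensemble approach gives an increasing sequence of lower bounds for the quenched free energy. The $L$-th bound reproduces the disorder distribution in all cubes of side $L$. We determine how these bounds behave at phase coexistence. For smooth disorder distributions, a first-order transition in the field conjugate to the disorder is rounded at every finite $L$, in every dimension. For Gaussian or bimodal disorder, a first-order transition driven by the mean of the disorder forces an error of order at least $L^{-d/2}$. For the random field Ising model in $d\ge3$, at low temperature and weak disorder, the error is computed to leading order, including its amplitude and its dependence on the field. The spontaneous magnetizations of the approximants tend to zero, although the quenched system is ordered. Excluding large droplets from the ensemble restores the magnetization and makes the convergence stretched exponential.

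## 1 Introduction

The thermodynamics of a system with frozen disorder $\kappa$ is governed by Brout's average [1] of the logarithm of the partition function. We work with the pressure
$$p=-\beta f=\lim_{\Lambda}|\Lambda|^{-1}\,\mathbb E\ln Z_\Lambda(\kappa), \tag{1}$$
where $\Lambda$ runs through cubes of $\mathbb Z^d$. Morita [2] proposed to obtain (1) from an annealed system carrying an additional potential for the disorder. Kühn [3] developed this proposal into a variational scheme. He showed that local potentials give lower bounds for $f$ which improve with their range, and that the simplest ones are exact for diluted chains in zero field. This leaves open how far the bounds are from $f$ in a system with a phase transition, and whether they reproduce the transition.

Convergence itself is not in doubt. It is implicit in the variational formulae for quenched pressures [4], and an elementary block argument gives an error $O(1/L)$ at range $L$. Later work has mostly concerned the exact potential. It need not be uniformly summable [5], which prompted objections to the method [6]. It does exist almost surely, and in the ordered phases of the random field Ising model (RFIM) it decays like a stretched exponential, but it depends on the phase [7]. As the review [8] stresses, truncations are in general uncontrolled.

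Two earlier results concern the approximants themselves. Caravenna and Giacomin [9] proved that local potentials cannot improve the annealed critical point of pinning models. Closest to our subject is Külske's analysis [10] of the Curie–Weiss RFIM with the single chemical potential of Serva and Paladin [11]. He found that this approximation fails at low temperature, and that the correct solution appears as a metastable saddle point. We know of no corresponding result for a short-range spin system at arbitrary order, and of no determination of the error at phase coexistence.

The present paper supplies both. Sec. 2 contains two model-independent results, (i) and (ii). In Sec. 3 we state the main result (iii), which gives the exact asymptotics for the RFIM, together with the remedy (iv), and we construct the local potential on which they rest. Their proofs are completed in Sec. 4, and Sec. 5 contains concluding remarks.

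Several tools are borrowed. The coarse graining of Sec. 3.3 is that of Fisher, Fröhlich and Spencer and of Chalker [12]. Its application to free energies, by reversing fields together with spins, is due to Ding and Zhuang [13]. The site-by-site decomposition of Sec. 3.2 is the sequential cavity method [14]. Gaussian free energy fluctuations are familiar from [15], and the existence of the ordered phase is the theorem of Bricmont and Kupiainen [16]. We prove the versions we need, and claim novelty only for (i)–(iv).

## 2 General Theory

### 2.1 Local Disorder Potentials

We consider translation invariant finite-range models with a finite spin space. The disorder variables $\kappa=\{k_x\}$ are independent and identically distributed, with joint law $q$. Two types are admitted.

* *Linear disorder.* Here $-\beta\mathcal H=-\beta\mathcal H_0(\sigma)+\sum_xk_xO_x(\sigma)$, where the $O_x$ are translates of a local observable and $|O_x|\le1$. We write $k_x=h+\xi_x$, with $\xi_x$ of finite variance. Then $\ln Z_\Lambda$ is convex in $\kappa$, and its derivatives $\partial_x=\partial/\partial k_x$ are bounded by 1.
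* *Bimodal disorder.* Here $k_x\in\{0,1\}$ enters through bounded finite-range terms.

Call a function of $\kappa$ *$L$-local* if it is a finite sum of integrable terms, each depending only on the variables in one cube of side $L$. Put
$$P_L(\Lambda)=\inf\big\{\ln\mathbb E[Z_\Lambda e^{-\phi}]:\ \phi\ \text{is }L\text{-local},\ \mathbb E\phi=0\big\},\qquad p_L=\lim_\Lambda\frac{P_L(\Lambda)}{|\Lambda|}. \tag{2}$$
This is the $\mathcal Q$-local approximation of [3], with $\mathcal Q$ consisting of all subsets of cubes of side $L$, and with the entropy of mixing removed. For linear disorder, Hölder's inequality shows that the functional in (2), written in the variables $\xi$, is jointly convex in $(h,\phi)$. Hence $p_L$ is convex in $h$.

Below, $C$ and $c$ are positive constants independent of $L$ and $\Lambda$, and $G$ is a standard Gaussian variable.

Cutting $\Lambda$ into smaller cubes changes $\ln Z_\Lambda$ by at most $C(1+|k_x|)$ for each site $x$ near a cut. These terms can be absorbed in $\phi$, and the potentials of the pieces can be added. So $P_L$ is subadditive up to surface terms, and the limit in (2) exists. Jensen's inequality, and cutting into cubes of side $L$, give the elementary bounds
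$$p\le p_L\le p+C/L. \tag{3}$$

Two further inequalities will be used repeatedly. First, the choice $\phi=U-\mathbb EU$ shows that
$$P_L(\Lambda)\le\mathbb EU\qquad\text{if }U\text{ is }L\text{-local and }\ln Z_\Lambda\le U. \tag{4}$$
Here $U$ may involve variables outside $\Lambda$, since these can be averaged out. Second, let a law $\nu$ agree with $q$ on every cube of side $L$. Then $\mathbb E_\nu\phi=0$ for all $\phi$ in (2), and the Gibbs variational inequality gives
$$P_L(\Lambda)\ge\mathbb E_\nu\ln Z_\Lambda-R(\nu|q), \tag{5}$$
where $R$ is the relative entropy in $\Lambda$.

The following results hold in every dimension and at every positive temperature.

**(i)** *Let the disorder be linear, and let its density $g$ have finite Fisher information $I=\int g'^2/g$. Then $p_L$ is continuously differentiable in $h$ for every $L$, and in the sense of distributions*
$$0\le p_L''(h)\le L^d\big(I+\sqrt I\big). \tag{6}$$

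**(ii)** *Write $k_x=T(\theta+W_x)$ with standard Gaussian $W_x$. Here $T(w)=aw$ for Gaussian linear disorder, and $T(w)=\mathbf 1_{w>0}$ for bimodal disorder, so that $\theta$ parametrizes the field or the concentration. Suppose that $p$ has a kink,*
$$\Delta=\liminf_{w\downarrow0}\frac{p(\theta+w)+p(\theta-w)-2p(\theta)}{w}>0. \tag{7}$$
*Then, with $c>0$ depending only on the model,*
$$\liminf_{L\to\infty}L^{d/2}\,[p_L(\theta)-p(\theta)]\ge c\,\Delta^2. \tag{8}$$

For the Gaussian RFIM, $p_L$ is even in $h$. By (i), the spontaneous magnetization $p_L'(0+)$ of every approximant is therefore zero. By (ii), the error is at least of order $L^{-d/2}$ throughout the ordered phase.

### 2.2 Rounding at Every Finite Order

To prove (i), we hide a random uniform field inside noise that looks independent in every cube of side $L$.

Fix $\Lambda$, and write $P[g]$ for $P_L(\Lambda)$ when the $k_x$ have density $g$. Let $g_\varepsilon$ be the convolution of $g$ with a centred Gaussian of variance $\varepsilon$, and put $S[g]=-\int g\ln g$. These entropies are finite, since the densities are bounded and have finite variance. De Bruijn's identity $dS[g_\varepsilon]/d\varepsilon=I[g_\varepsilon]/2$ and the inequality $I[g_\varepsilon]\le I$ [17] give
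$$S[g_\varepsilon]-S[g]\le\varepsilon I/2 .$$

By the heat equation, the distribution functions of $g_\varepsilon$ and $g$ differ in $L^1$ by at most $\frac\varepsilon2\|g'\|_1\le\frac\varepsilon2\sqrt I$. This distance equals $\mathbb E|k-Mk|$ for the monotone map $M$ carrying $g_\varepsilon$ to $g$. Given a potential $\phi$ for $g$, use the centred version of $\phi(M\kappa)+\sum_x|k_x-Mk_x|$ for $g_\varepsilon$. This yields
$$P[g_\varepsilon]\le P[g]+|\Lambda|\,\varepsilon\sqrt I/2. \tag{9}$$

Now let $\zeta$ be a field of period $L$ in each direction, whose values in one period are independent centred Gaussians of variance $\varepsilon$. Its spatial mean $z$ has variance $\varepsilon L^{-d}$. The centred field $\chi=\zeta-z$ is independent of $z$.

Let $\phi$ be admissible for $g_\varepsilon$, with finite value $A$ of the functional in (2). Set $U=\phi+A-\sum_x\ln g_\varepsilon(k_x)$. Then
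$$\int Z_\Lambda e^{-U}d\kappa=1,\qquad \mathbb E_{g_\varepsilon}U=A+|\Lambda|S[g_\varepsilon].$$
Define $\bar U(\kappa)=\mathbb E_\chi U(\kappa+\chi)$ and $g^z=g(\cdot-z)$. If $\kappa$ has density $g$, then $\kappa+z+\chi$ has independent components of density $g_\varepsilon$ in each cube of side $L$. By Fubini's theorem, $\bar U$ is therefore $L$-local with respect to $g^z$ for almost every $z$, and
$$\mathbb E_z\mathbb E_{g^z}\bar U=\mathbb E_{g_\varepsilon}U .$$

Convexity of $\ln Z_\Lambda$ and of the exponential gives
$$Z_\Lambda(\kappa)e^{-\bar U(\kappa)}\le\mathbb E_\chi\big[(Z_\Lambda e^{-U})(\kappa+\chi)\big],$$
so the left side has Lebesgue integral at most 1. Using the centred version of $\bar U+\sum_x\ln g^z(k_x)$ as a potential, we obtain $P[g^z]\le\mathbb E_{g^z}\bar U-|\Lambda|S[g]$. Average over $z$, minimize over $\phi$, and insert (9):
$$\mathbb E_zP[g^z]\le P[g]+|\Lambda|\,\frac\varepsilon2\big(I+\sqrt I\big). \tag{10}$$

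All pressures are 1-Lipschitz in $h$, so we may pass to the thermodynamic limit. With $\delta^2=\varepsilon L^{-d}$,
$$\mathbb E\,p_L(h+\delta G)-p_L(h)\le\tfrac12\delta^2L^d\big(I+\sqrt I\big).$$
Integrate against a nonnegative test function, divide by $\delta^2/2$, and let $\delta\to0$. This gives the upper bound in (6). The lower bound is convexity, and (i) follows.

### 2.3 A Lower Bound for the Error

For (ii), let $\Gamma$ be the matrix on $\Lambda$ with entries $\Gamma_{xy}=\mathbf 1_{|x-y|_\infty<L}$. Take $0<\alpha\le1/2$ and $\delta=\alpha(2L)^{-d/2}$, so that $\|\delta^2\Gamma\|\le1/4$. Put
$$W'=(1-\delta^2\Gamma)^{1/2}W,\qquad k_x=T(\theta+\delta G+W'_x),$$
with $G$ independent of $W$. In every cube of side $L$, the covariance of $\delta G+W'$ is the identity. The law $\nu$ of this disorder is thus admissible in (5).

Relative entropy is convex and cannot increase under $T$. Since $-y-\ln(1-y)\le y^2$ for $|y|\le1/4$,
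$$R(\nu|q)\le\tfrac12\delta^2|\Lambda|+\tfrac12\delta^4\operatorname{tr}\Gamma^2\le\delta^2|\Lambda|.$$

Similarly, $(1-\sqrt{1-y})^2\le y^2$ gives $\mathbb E(W'_x-W_x)^2\le\delta^4(\Gamma^2)_{xx}\le\alpha^2\delta^2$. It follows that, uniformly in $w$,
$$\mathbb E|T(w+W'_x)-T(w+W_x)|\le C\alpha\delta .$$
For linear $T$ this is immediate. For the indicator, write $W'_x=\lambda W_x+D$, with $D$ independent of $W_x$ and $|\lambda-1|,\|D\|_2\le\alpha\delta$. The two values differ only if $W_x$ lies between $-w$ and $-(w+D)/\lambda$, which has probability at most $C\alpha\delta$.

Since $\ln Z_\Lambda$ is Lipschitz in each $k_x$, (5) now gives
$$p_L(\theta)\ge\mathbb E\,p(\theta+\delta G)-C\alpha\delta-\delta^2 .$$
The function $p$ is Lipschitz in $\theta$. By (7) and Fatou's lemma, $\mathbb E\,p(\theta+\delta G)-p(\theta)\ge\delta\big(\Delta/\sqrt{2\pi}-o(1)\big)$. Choosing $\alpha$ to be a small multiple of $\Delta$ proves (8).

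## 3 The Random Field Ising Model

### 3.1 Exact Results

For a finite set $V\subset\mathbb Z^d$ let
$$Z_V(\kappa)=\sum_\sigma\exp\Big[-2K|\partial\sigma|+\sum_{x\in V}k_x\sigma_x\Big],\qquad k_x=h+a\eta_x. \tag{11}$$
The spins outside $V$ equal $+1$, and $\partial\sigma$ is the set of bonds joining opposite spins. The factor $\beta$ is included in $K$, $a$ and $h$. The $\eta_x$ are independent copies of a symmetric, nondegenerate variable with $\mathbb Ee^{\lambda\eta}\le e^{\lambda^2/2}$. Both $\eta=\pm1$ and Gaussian fields are covered.

We denote the Gibbs measure by $\mu_V$ and its averages by $\langle\cdot\rangle_V$. The quenched spontaneous magnetization is $m^*=\lim_V\mathbb E\langle\sigma_0\rangle_V$ at $h=0$. For a cube $Q$, put
$$X_Q=\tfrac12\ln\big[Z_Q(a\eta)/Z_Q(-a\eta)\big]. \tag{12}$$

A *droplet* is a nearest-neighbour cluster of minus spins. Let $\mathcal E_r$ be the event that all droplets have diameter less than $r$ in the maximum norm, and let $\tilde Z_V$ be the sum (11) restricted to $\mathcal E_r$.

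There is a constant $K_0=K_0(d)$ such that the following statements hold for $d\ge3$, $K\ge K_0$ and $0<a\le K/K_0$.

**(iii)** *One has $m^*>0$, and the limit $v^2=\lim_Q|Q|^{-1}\operatorname{Var}X_Q$ exists and is positive. For every real $t$,*
$$\lim_{L\to\infty}L^{d/2}\big[p_L(tL^{-d/2})-p(0)\big]=\mathbb E\,|m^*t+vG|. \tag{13}$$
*In particular $p_L(0)-p(0)\sim v\sqrt{2/\pi}\,L^{-d/2}$. Both one-sided derivatives satisfy*
$$\lim_{L\to\infty}p_L'(tL^{-d/2}\pm)=m^*\operatorname{erf}\Big(\frac{m^*t}{\sqrt2\,v}\Big). \tag{14}$$

**(iv)** *Define $\tilde p_L$ by (2), as an upper limit, with $Z_\Lambda$ replaced by $\tilde Z_\Lambda$ and $r=\lfloor L/7\rfloor$. Then*
$$0\le p(0)-\tilde p_L(0)\le Ce^{-cL^{1/3}},\qquad\lim_{L\to\infty}\tilde p_L'(0\pm)=m^*. \tag{15}$$

In the proofs, $C_d$ denotes constants depending only on $d$. These alone determine $K_0$. We write $B_n(x)=\{y:|y-x|_\infty\le n\}$.

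### 3.2 An Explicit Local Potential

Let $\Xi_V=Z_V\exp(-\sum_Vk_x)$. Order the sites lexicographically, and for $x\in V$ define
$$\psi_x^V=\ln\Xi_{V_{\le x}}-\ln\Xi_{V_{<x}}=-\ln\mu_{V_{\le x}}(\sigma_x=+). \tag{16}$$
Then $\sum_x\psi^V_x=\ln\Xi_V$ and $0\le\psi_x^V\le C+2|k_x|$.

By the FKG inequality, $\mu_V$ decreases stochastically as $V$ grows. Hence $\psi_x^V$ increases with $V$, and
$$\partial_y\psi_x^V=-2\big[\mu_{V_{\le x}}(\sigma_y=-)-\mu_{V_{<x}}(\sigma_y=-)\big]\le0. \tag{17}$$
The sum over $x$ telescopes, so $\sum_x|\partial_y\psi_x^V|\le2$.

Our potential is built from
$$u_x=k_x+\frac1{|B_r|}\sum_{z\in B_r(x)}\psi_x^{B_{2r}(z)},\qquad\Phi_A=\sum_{x\in A}u_x. \tag{18}$$
The term $u_x$ depends only on the fields in $B_{3r}(x)$, and $\psi_x^{B_r(x)}\le u_x-k_x\le\psi_x^{B_{3r}(x)}$. Each site lies in at most $2^d|B_r|$ of the cubes $B_{2r}(z)$. For all $A$, $r$ and $\kappa$ we therefore have
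$$|\partial_y\Phi_A|\le1+2^{d+1}. \tag{19}$$

Define $\tilde\mu_V$ and $\tilde\psi_x^V$ in the same way from $\tilde Z_V$, and put
$$b_r(x)=\min\big\{-\ln\mu_{B_{2r}(x)}(\mathcal E_r),\ C+2|k_x|\big\}.$$
For every field configuration,
$$0\le\psi_x^{V\cap B_r(x)}-\tilde\psi_x^V\le b_r(x),\qquad0\le\psi_x^{B_{2r}(x)}-\psi_x^{B_r(x)}\le b_r(x). \tag{20}$$

To see this, let $W=V_{\le x}$ and $n\ge r$. Condition $\tilde\mu_W$ on all droplets not contained in $B_n(x)$. Neither these droplets nor their neighbouring sites meet $B_{n-r}(x)$. The weights factorize over droplets, so the remaining ones have law $\tilde\mu_{W'}$ for a set with $W\cap B_{n-r}(x)\subset W'\subset W\cap B_n(x)$. The event $\mathcal E_r$ is increasing. Thus FKG gives
$$\tilde\mu_{W'}(\sigma_x=+)\ge\mu_{W\cap B_r(x)}(\sigma_x=+)\qquad(n=r),$$
$$\tilde\mu_{W'}(\sigma_x=+)\le\frac{\mu_{W'}(\sigma_x=+)}{\mu_{W'}(\mathcal E_r)}\le\frac{\mu_{W\cap B_r(x)}(\sigma_x=+)}{\mu_{B_{2r}(x)}(\mathcal E_r)}\qquad(n=2r).$$
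This proves the first part of (20). The second follows by taking $V=B_{2r}(x)$ and using $\mu_W(\sigma_x=+)\ge\mu_W(\mathcal E_r)\,\tilde\mu_W(\sigma_x=+)$.

Summing over $x$ yields the deterministic inequalities
$$\ln\tilde Z_\Lambda\ \le\ \Phi_\Lambda\ \le\ \ln Z_\Lambda+\sum_{x\in\Lambda:\,B_{3r}(x)\not\subset\Lambda}(C+2|k_x|). \tag{21}$$

### 3.3 Reversing the Fields

We begin with two elementary facts. Let $F$ be a function of $N$ of the $\eta_x$, with partial derivatives bounded by $\ell$. By symmetrization with an independent copy $\eta'$, each Doob martingale increment of $F$ has conditional Laplace transform at most $\mathbb E\cosh(\lambda\ell(\eta-\eta'))\le e^{\lambda^2\ell^2}$. Hence
$$\mathbb P(|F-\mathbb EF|>z)\le2\exp\big(-z^2/(4\ell^2N)\big). \tag{22}$$
Next, let $s$ be a sign configuration on a box $D$ with sides at most $\ell$, and let $\partial_Ds$ be its set of disagreeing bonds. Joining each pair of sites by a path that adjusts one coordinate after another shows that
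$$\min\big(|\{s=+\}|,\,|\{s=-\}|\big)\le\ell\,|\partial_Ds|. \tag{23}$$

Now let $D$ be a cube whose side is a power of 2, and let $F$ be a function on $\mathbb R^D$ with partial derivatives bounded by 1. Denote by $\bar s$ the majority sign of $s$ on $D$, ties being resolved as $+$. Let $\mathcal W_n(x)$ consist of those $s$ for which some lattice walk of at most $n$ steps, starting at $x$, traverses all of $\partial_Ds$. We claim that for $d\ge3$ and $n,\lambda\ge1$,
$$\mathbb P\Big(\max_{s\in\mathcal W_n(x)}|F(s\eta)-F(\bar s\eta)|>C_d\lambda n\Big)\le C_d\,e^{-\lambda^2n^{1/3}}. \tag{24}$$

Let $s_j$ be obtained from $s$ by the majority rule on dyadic cubes of side $2^j$. By (23), two adjacent cubes on which $s_j$ differs contain at least $2^{j(d-1)}/C_d$ bonds of $\partial_Ds$. So does a cube of side $2^{j+1}$ on which $s_j$ is not constant. This has two consequences:

* $s_j$ has at most $m_j=C_dn2^{-j(d-1)}$ disagreeing pairs of adjacent cubes;
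* $s_j$ and $s_{j+1}$ differ on at most $C_dn2^j$ sites.

If $m_j<1$, then $s_j$ is constant and equals $\bar s$. We therefore need only the scales with $m_j\ge1$, for which $2^j\le C_d\sqrt n$.

To count the possible $s_j$, choose a point of the walk in each disagreeing pair. List these points in the order visited, with repetitions so that there are $m=\lfloor m_j\rfloor$ of them. The successive displacements form a vector in $\mathbb Z^{dm}$ of $\ell^1$-norm at most $n$, and there are at most $2^{dm}\binom{n+dm}{dm}$ such vectors. One direction for each point and one overall sign then determine $s_j$. Thus the pair $(s_j,s_{j+1})$ takes at most $\exp[C_d(j+1)m_j]$ values.

Fix such a pair, and condition on $\eta$ outside the set where its two members differ. The increment $F(s_j\eta)-F(s_{j+1}\eta)$ is odd in the remaining variables, so its conditional mean vanishes. By (22), its modulus exceeds $A\lambda n(j+1)^{-2}$ with probability at most
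$$2\exp(-A^2\lambda^2w_j/C_d),\qquad w_j=n2^{-j}(j+1)^{-4}.$$
Since $d\ge3$, we have $(j+1)m_j\le C_dw_j$. Since $2^j\le C_d\sqrt n$, we also have $(j+1)n^{1/3}\le C_dw_j$. For $A=A(d)$ large, the union bound at scale $j$ is therefore at most $2\exp[-\lambda^2(j+1)n^{1/3}]$. Summation over $j$ proves (24).

### 3.4 Droplet Estimates

Call two bonds adjacent if they lie on a common elementary square. A *contour* $\gamma$ is a finite connected set of bonds containing an even number of bonds of each square. It equals $\partial\omega_\gamma$ for a unique sign configuration $\omega_\gamma$ that is $+$ at infinity. The components of $\partial\sigma$ are contours, and $\sigma$ is the product of their $\omega_\gamma$.

At most $C_d^n$ contours with $n$ bonds contain a given bond, or enclose a given site $x$ in the sense that $\omega_\gamma(x)=-$. Each can be traversed in $C_dn$ steps from that bond or site.

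The outer boundary of a droplet is a contour. Indeed, the filled droplet and its complement are both connected. The configuration belonging to any component of the outer boundary is constant on each of them, so there is only one component. The number of its bonds exceeds the diameter of the droplet.

Let $B$ be a cube of side $\ell$ with $\ell|h|\le1$. Multiplying $\sigma$ by $\omega_\gamma$ gives
$$\mu_B(\gamma\subset\partial\sigma)\le e^{-2K|\gamma|}\frac{Z_B(\omega_\gamma\kappa)}{Z_B(\kappa)}\le e^{-(2K-1)|\gamma|}\frac{Z_B(h+a\omega_\gamma\eta)}{Z_B(h+a\eta)},$$
because $\gamma$ encloses at most $\ell|\gamma|/2$ sites. Apply (24) to $F=a^{-1}\ln Z_B(h+a\,\cdot)$ on a cube $D\supset B$ with $|D|\ge2|B|$, so that the majority sign is $+$. With $\lambda=K/(C_da)$ we obtain
$$\mathbb E\,\mu_B(\text{some }\gamma\subset\partial\sigma\text{ with }n\text{ bonds encloses }x)\le C_d^ne^{-Kn}+C_de^{-\lambda^2n^{1/3}}. \tag{25}$$
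For large $K_0$ the sum over $n\ge1$ is below $1/4$. Hence $m^*\ge1/2$.

Let $\pi_n(y)$ be the $\mu_{B_{4r}(y)}$-probability that $y$ lies in a droplet of diameter at least $n$. For $|h|\le1/(9r)$, uniformly in $r$,
$$\mathbb E\,\pi_n(y)\le Ce^{-cn^{1/3}},\qquad\mathbb E\,b_r(x)\le Ce^{-cr^{1/3}}. \tag{26}$$
The first bound follows from (25). For the second, note that $1-\mu_{B_{2r}(x)}(\mathcal E_r)\le\sum_{y\in B_{2r}(x)}\pi_r(y)$. Use $-\ln w\le2(1-w)$ where $w=\mu_{B_{2r}(x)}(\mathcal E_r)\ge1/2$, and the Cauchy–Schwarz inequality elsewhere.

Put $e_r(h)=\mathbb Eu_0$. By (16) and monotonicity, $p(0)=\lim_n\mathbb E\psi_0^{B_n(0)}$. Applying (20) and (26) at the scales $r,2r,4r,\dots$ gives
$$0\le p(0)-e_r(0)\le Ce^{-cr^{1/3}}. \tag{27}$$

We also need the derivatives of $\Phi_A$. For $V\subset B_{4r}(y)$, conditioning on the droplets not contained in $B_n(y)$ shows that
$$0\le\mu_V(\sigma_y=-)-\mu_{V\cap B_n(y)}(\sigma_y=-)\le\pi_{n+1}(y). \tag{28}$$
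Let $1\le n\le r/2$, and insert (28) in (17) for the cubes $V\ni y$ occurring in $u_x$. There are two cases.

* If $|x-y|_\infty=j>n$, then $V_{\le x}$ and $V_{<x}$ agree on $B_{j-1}(y)$. Hence $|\partial_y\psi_x^V|\le2\pi_j(y)$.
* If $x\in B_n(y)$, then $V\supset B_n(y)$. Hence $\partial_y\psi_x^V$ is within $2\pi_n(y)$ of $\partial_y\psi_x^{B_n(y)}$. The latter derivatives sum over $x$ to $\langle\sigma_y\rangle_{B_n(y)}-1$.

For $A\supset B_n(y)$ we conclude that
$$\big|\partial_y\Phi_A-\langle\sigma_y\rangle_{B_n(y)}\big|\le C\sum_{j\ge n}j^d\pi_j(y). \tag{29}$$
By (28), the same bound holds for $\partial_y\ln Z_Q$ if $B_n(y)\subset Q\subset B_{4r}(y)$.

Translation invariance gives $e_r'(h)=\mathbb E\,\partial_0\Phi_{B_{3r}(0)}$. Letting first $r$ and then $n$ tend to infinity in (29), we find
$$\sup_{|h|\le1/(9r)}|e_r'(h)-m^*|\longrightarrow0. \tag{30}$$

### 3.5 Fluctuations Between the Two Phases

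From here until Sec. 4.3, let $h=tL^{-d/2}$, and let $r$ be the power of 2 with $L^{3/4}/2<r\le L^{3/4}$. Then $r|h|\to0$. Partition the lattice into *cells* $Q$ of side $r$, and define
$$Y_A(\kappa)=\tfrac12\big[\Phi_A(\kappa)-\Phi_A(-\kappa)\big].$$

Let $B$ be a cube made of cells, of side $(1+o(1))L$. Let $\kappa^\circ$ be the periodic extension of the fields in $B$. We show that both $Y=Y_B(\kappa)$ and $Y=Y_B(\kappa^\circ)$ satisfy
$$\Big\|\,Y-m^*h|B|-\sum_{Q\subset B}X_Q\Big\|_2=o(L^{d/2}). \tag{31}$$

Each $X_Q$ is centred. In both cases $\mathbb EY=\frac12|B|[e_r(h)-e_r(-h)]$, so (30) takes care of the mean. For the variance of $F=Y-\sum_QX_Q$, use the Efron–Stein inequality
$$\operatorname{Var}F\le\tfrac12\sum_y\mathbb E(F-F^{(y)})^2,$$
where $F^{(y)}$ has $\eta_y$ replaced by an independent copy $\eta'_y$. By (19), all terms are uniformly bounded. Fix $n$. The sites within $4r$ of a face of $B$, or within $n$ of a face of one of its cells, number $o(L^d)$ and can be ignored.

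At any other site of $B$, apply (29) to the fields $\pm\kappa$ and $\pm a\eta$. This bounds $|\partial F/\partial\eta_y|$ by a quantity $\epsilon_n$ with
$$\mathbb E\epsilon_n\le Ce^{-cn^{1/3}}+Cn^d|h|.$$
Moving $\eta_y$ by at most $w$ multiplies Gibbs probabilities, and hence this bound, by at most $e^{2aw}$. Therefore
$$\mathbb E(F-F^{(y)})^2\le C\,\mathbb E\big[(\eta_y-\eta_y')^2;\,|\eta_y-\eta_y'|>w\big]+Cw^2e^{2aw}\,\mathbb E\epsilon_n .$$
Letting $L$, $n$ and $w$ tend to infinity, in this order, proves (31).

The same estimate gives the existence of $v$. Tile a cube of side $\ell\ell'$ once by cubes of side $\ell$ and once by cubes of side $\ell'\ge\ell$. Use (28) at $h=0$, with $\ell'$ in place of $r$. The two sums of the $X_Q$ differ by a variable of variance $o(1)(\ell\ell')^d$ as $\ell\to\infty$, uniformly in $\ell'$. Thus $(|Q|^{-1}\operatorname{Var}X_Q)^{1/2}$ is a Cauchy sequence.

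To see that $v>0$, use superscripts for plus and minus boundary conditions. Then
$$\frac{\partial X_Q}{\partial\eta_y}=\frac a2\big[\langle\sigma_y\rangle_Q^+-\langle\sigma_y\rangle_Q^-\big]\ge\frac a2\big[\langle\sigma_y\rangle_{\mathbb Z^d}^+-\langle\sigma_y\rangle_{\mathbb Z^d}^-\big]\ge0.$$
The last bracket has mean $2m^*>0$. Each of its terms has the form $\tanh(k_y+\text{cavity field})$, so whether it vanishes does not depend on $k_y$. It follows that
$$\mathbb E[\eta_yX_Q]=\tfrac12\mathbb E\big[(\eta_y-\eta_y')(X_Q-X_Q^{(y)})\big]\ge c$$
uniformly in $Q$ and $y\in Q$. Bessel's inequality gives $v>0$.

Finally, the $X_Q$ are independent, and $X_Q/r^{d/2}$ has bounded fourth moment by (22). Lyapunov's central limit theorem and uniform integrability yield
$$\frac1{|B|}\,\mathbb E\Big|m^*h|B|+\sum_{Q\subset B}X_Q\Big|=L^{-d/2}\big(\mathbb E|m^*t+vG|+o(1)\big). \tag{32}$$
From (27) and (30) we also have
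$$\tfrac12[e_r(h)+e_r(-h)]=p(0)+o(L^{-d/2}). \tag{33}$$

## 4 Evaluation of the Variational Bounds

### 4.1 The Upper Bound

We construct an $L$-local majorant of $\ln Z_\Lambda$ in which each block chooses the more favourable phase.

For a cell $Q$, let $Q^*$ be the concentric cube of side $8r$. It contains all fields on which $\Phi_Q$ depends. Group the cells into blocks $B$ of side $r(\lfloor L/r\rfloor-7)$. Then $B^*=\bigcup_{Q\subset B}Q^*$ is a cube of side at most $L$. Let the cube $\Lambda$ be a union of blocks.

Factorize $\sigma=s\tau$, where $s$ collects the components of $\partial\sigma$ with more than $r$ bonds and $\tau$ collects the others. Both are $+$ outside $\Lambda$, and $|\partial\sigma|=|\partial s|+|\partial\tau|$. The outer boundary of a droplet of $\tau$ has at most $r$ bonds, so $\tau\in\mathcal E_r$. Hence
$$Z_\Lambda(\kappa)\le\sum_se^{-2K|\partial s|}\,\tilde Z_\Lambda(s\kappa).$$
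For large $K_0$, contour counting gives
$$\sum_se^{-K|\partial s|}\le\exp\Big(2d|\Lambda|\sum_{n>r}C_d^ne^{-Kn}\Big)\le\exp(|\Lambda|e^{-r}).$$
With (21), this yields
$$\ln Z_\Lambda(\kappa)\le|\Lambda|e^{-r}+\max_s\big[\Phi_\Lambda(s\kappa)-K|\partial s|\big]. \tag{34}$$

Let $s_Q$ and $s_B$ be the majority signs of $s$ on $Q^*$ and $B^*$. In $\Phi_Q(s\kappa)$ we shall replace $s$ first by $s_Q$ and then by $s_B$.

Let $n_Q$ be the number of bonds of $\partial s$ within distance $2r$ of $Q^*$. Then $\sum_Qn_Q\le C_d|\partial s|$. Suppose that $s$ is not constant on $Q^*$. Each component of these $n_Q$ bonds that meets $Q^*$ has at least $r$ bonds. So $n_Q\ge r$, and there are at most $n_Q/r$ such components. Joining them by paths of length at most $C_dr$ shows that $s|_{Q^*}\in\mathcal W_{C_dn_Q}(x_Q)$, where $x_Q$ is a fixed corner of $Q$.

Call $Q$ *good* if two conditions hold:

* For all $n\ge r$, the event in (24) does not occur, with $\lambda=1$, $D=Q^*$, $x=x_Q$, for either of the functions $F=\Phi_Q(\pm h+a\,\cdot)/[a(1+2^{d+1})]$.
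* $|Y_Q|\le r^{d/2}L^{1/16}$.

Goodness depends only on the fields in $Q^*$. Since $|\mathbb EY_Q|\le C|h|r^d=o(r^{d/2})$, Eqs. (22) and (24) give
$$\mathbb P(Q\text{ is bad})\le Ce^{-cL^{1/8}}. \tag{35}$$

Consider a good cell. By (19) and (23), replacing $sh$ by $s_Qh$ costs at most $C_d|h|rn_Q$. The first condition then gives
$$\Phi_Q(s\kappa)\le\Phi_Q(s_Q\kappa)+C_d(a+|h|r)\,n_Q .$$

If $Q\subset B$ and $s_Q\ne s_B$, at least half of $Q^*$ carries the sign $-s_B$. By (23), there are at most $C_dLr^{-d}|\partial_{B^*}s|$ such cells in $B$. For each of them, the replacement of $s_Q$ by $s_B$ costs at most $2|Y_Q|$. The total cost on good cells is at most
$$C_dL^{17/16}r^{-d/2}|\partial s|=o(1)\,|\partial s|,$$
because $r^{d/2}\ge cL^{9/8}$.

Since $a\le K/K_0$, both costs are absorbed by the term $K|\partial s|$ in (34), provided $K_0$ and $L$ are large. On bad cells we simply use (19). For every $\kappa$ we arrive at
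$$\ln Z_\Lambda\le\sum_B\max_\pm\Phi_B(\pm\kappa)+|\Lambda|e^{-r}+C_d\sum_{Q\text{ bad}}\ \sum_{y\in Q^*}|k_y|. \tag{36}$$

The right side is $L$-local, so (4) applies. By (35) and the Cauchy–Schwarz inequality, the last term contributes $o(L^{-d/2})$ per site. Thus
$$p_L(h)\le\tfrac12[e_r(h)+e_r(-h)]+|B|^{-1}\mathbb E|Y_B|+o(L^{-d/2}).$$
Eqs. (31)–(33) now give the upper bound in (13).

### 4.2 The Lower Bound

We next construct a disorder distribution which cannot be distinguished from $q$ in any cube of side $L$, but which favours one phase throughout the sample.

Let $B$ now be a cube of $n^d$ cells, with $n=\lceil L/r\rceil+1$. Call two cells equivalent if they differ by a translation in $nr\mathbb Z^d$. A cube of side $L$ meets at most one cell of each class.

Draw an independent sample $\eta^\circ$ on $B$, extend it periodically, and put $\kappa^\circ=h+a\eta^\circ$. Retain only the integer labels $N_Q=\lfloor X_Q(\eta^\circ)\rfloor$. Given these labels, draw the actual fields independently in the different cells, each from its original law conditioned on $\lfloor X_Q\rfloor=N_Q$. Let $\nu$ be the resulting law.

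On any family of inequivalent cells, the fields and the labels have the same joint law as $\kappa^\circ$ and the labels. In particular, $\nu$ is admissible in (5).

By convexity, the relative entropy per cell is at most the Shannon entropy of $N_Q$. This is $O(\ln r)$, since $\mathbb E|N_Q|\le Cr^{d/2}$. Hence
$$|\Lambda|^{-1}R(\nu|q)\le Cr^{-d}\ln r=o(L^{-d/2}). \tag{37}$$

Let $\varsigma=\pm1$ be the sign of $H=m^*h|B|+\sum_{Q\subset B}N_Q$. Reversing all spins changes only boundary terms. So (21) gives
$$\mathbb E_\nu\ln Z_\Lambda\ge\mathbb E_\nu\Phi_\Lambda(\varsigma\kappa)-o(|\Lambda|).$$
Each $u_x$ involves a cube of side $6r+1\le L$. Therefore $\mathbb E_\nu u_x(\varsigma\kappa)=\mathbb E\,u_x(\varsigma\kappa^\circ)$. Averaging over a period and using (5) and (37), we find
$$p_L(h)\ge\tfrac12[e_r(h)+e_r(-h)]+|B|^{-1}\mathbb E[\varsigma\,Y_B(\kappa^\circ)]-o(L^{-d/2}).$$

The rounding errors in the labels total at most $n^d=O(L^{d/4})$. By (31), therefore,
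$$\mathbb E[\varsigma\,Y_B(\kappa^\circ)]=\mathbb E|H|+o(L^{d/2}).$$
Eqs. (32) and (33) give the lower bound in (13).

The functions of $t$ on the left of (13) are convex, and their limit is differentiable. Their one-sided derivatives consequently converge to its derivative. This is (14), and the proof of (iii) is complete.

### 4.3 The Ensemble of Small Droplets

For (iv), take $r=\lfloor L/7\rfloor$, so that $\Phi_\Lambda$ is $L$-local. By (4) and (21), $\tilde p_L(h)\le e_r(h)$.

In the other direction, Jensen's inequality and the first part of (20) give
$$\tilde p_L(h)\ge h+\mathbb E\psi_0^{B_r(0)}-\mathbb Eb_r(0).$$
The second part of (20) gives
$$e_r(h)\le h+\mathbb E\psi_0^{B_{4r}(0)}\le h+\mathbb E\psi_0^{B_r(0)}+\mathbb Eb_r(0)+\mathbb Eb_{2r}(0).$$
With (26), these inequalities show that
$$0\le e_r(h)-\tilde p_L(h)\le Ce^{-cr^{1/3}}\qquad\text{for }|h|\le1/(18r). \tag{38}$$

At $h=0$, (38) and (27) yield the first assertion of (15). By (38) and (30), the slopes of the chords of $\tilde p_L$ between $0$ and $\pm1/(18r)$ both tend to $m^*$. Since $\tilde p_L$ is convex, its one-sided derivatives at 0 lie between these slopes. This proves the second assertion.

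## 5 Concluding Remarks

Constraints of range $L$ leave the ensemble free to shift the balance between two phases by an amount of order $L^{-d/2}$, uniformly over the sample and at negligible cost in entropy. At coexistence the free energy responds linearly to such a shift. Result (iii) shows that, for the RFIM in the stated regime, this mechanism accounts for the whole leading error of the bounds of [3]. The bounds are thus more accurate than (3) suggests, but no potential of range $L$ can improve on (13).

The effect on the order parameter does not disappear with increasing $L$. By (14),
$$\lim_{L\to\infty}p_L'(0+)=0<m^*,$$
so the limits $L\to\infty$ and $h\downarrow0$ do not commute. The failure found in [10] for one constraint in mean field theory therefore has a counterpart on the lattice at arbitrarily high order. Result (iv) is the lattice analogue of the metastable solution discussed there. Once large droplets are forbidden, the explicit potential (18), centred, has stretched exponential accuracy.

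Our magnetizations are derivatives of the optimized free energy, and we do not exclude ordered Gibbs states of the Morita Hamiltonian that individually violate the constraints. For fields $\eta=\pm1$ we have shown that $p_L'(0+)$ tends to zero, but not that it vanishes at each $L$. Whether (13) extends to the entire ordered phase remains open.
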